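\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\oT}{\overline{\Teich(S)}}
\newcommand{\ep}{\epsilon}
\newcommand{\seg}{\overline}
\newcommand{\ssm}{\smallsetminus}

\numberwithin{equation}{section}

\begin{document}

\title[Weil-Petersson bottlenecks from convexity]{Weil-Petersson bottlenecks from convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Minsky and Modami that two Weil-Petersson rays
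have a bottleneck if they are strongly asymptotic to the thick parts of the strata of two
filling co-large multicurves. The proof uses $\CAT(0)$ convexity and the basic structure
of the Weil-Petersson completion. It needs no curvature estimates near the strata, no
subsurface projections and no control of twisting. It also applies to pairs of
multicurves that merely have no curve in common.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns geodesics that join two rays in the Weil-Petersson (WP) completion
$\oT$ of Teichm\"uller space. The completion is a $\CAT(0)$ space, but it is not locally
compact and in general it contains flats. So there is no general reason for such geodesics
to pass near a fixed point, let alone to meet a fixed compact set.

Minsky and Modami \cite{MM} found a class of rays, running along the completion strata,
for which they do. They used this to build WP geodesics with unexpected short curves. Our
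purpose is to give a short proof of their theorem, and of the visibility property that
goes with it.

\subsection*{Bottlenecks and visibility}
Following \cite{MM}, we call a compact set $K$ a {\em bottleneck} for two rays $r,r'$ if
$K$ meets each geodesic segment from a point of $r$ to a point of $r'$. A ray $r$ is
{\em strongly asymptotic} to a set $A$ if $\dist(r(t),A)\to0$ as $t\to\infty$. This
includes the case $r\subset A$. We write $\calS(\omega)$ for the stratum in which a
multicurve $\omega$ is pinched, and $\calS_{\bar\ep}(\omega)$ for its $\bar\ep$--thick
part. Co-large multicurves are defined in Section \ref{sec:background}.

\begin{thm}[{Minsky--Modami \cite[Theorem 1.2]{MM}}]\label{thm:bottleneck}
Suppose that the co-large multicurves $\omega$ and $\omega'$ fill $S$, and that
$\bar\ep>0$. If $r$ and $r'$ are infinite geodesic rays in $\oT$, strongly asymptotic to
$\calS_{\bar\ep}(\omega)$ and $\calS_{\bar\ep}(\omega')$ respectively, then $r$ and $r'$
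have a bottleneck.
\end{thm}

We will deduce this from a more precise statement with a weaker hypothesis:

\begin{thm}\label{thm:point}
Suppose that the co-large multicurves $\omega$ and $\omega'$ have no curve in common and
are not both empty. Let $r$ and $r'$ be infinite geodesic rays in $\oT$, strongly
asymptotic to $\calS_{\bar\ep}(\omega)$ and $\calS_{\bar\ep}(\omega')$ respectively. Then
there is a point $m\in\Teich(S)$ such that
\[
\dist\big(m,\seg{r(s)r'(s')}\big)\to0\qquad\text{as } s,s'\to\infty .
\]
\end{thm}

The point $m$ lies on a bi-infinite geodesic joining the ends of the two rays; see Theorem
\ref{thm:visibility}.

\subsection*{Comparison with the original proof}
The proof in \cite{MM} has two halves. The first shows that the segments come within
bounded distance of a basepoint. It uses the Masur--Minsky distance formula and Brock's
quasi-isometry to show that the rays diverge. It then combines a Gauss--Bonnet formula for
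ruled surfaces with Modami's lower bound \cite{Mo} for their total curvature near a
stratum. Since bounded sets need not be relatively compact, the second half must control
the length and the annular coefficient of every curve along a subsegment. This relies on
the Geodesic Limit Theorem and its consequences for twisting. Rays that lie in the strata
are handled afterwards by approximation.

We use none of these tools. Two observations take their place.

The first replaces the curvature estimate. Consider longer and longer geodesics at nearly
constant small distance from $r$, and translate them so that their midpoints converge.
Convexity forces a whole rectangle next to the midpoint to approach the stratum that
contains the limit point. This stratum is locally compact, so a flat rectangle appears in
the limit. That is impossible, because the stratum is negatively curved. A count of angles
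then bounds the projection to $r$ of any geodesic that stays $\delta$ away from $r$.

The second replaces the control of twisting. The projection bound holds for {\em every}
$\delta>0$, and so the segments joining $r$ to $r'$ form a Cauchy family. Thus completeness
does the work of compactness, and one application of non-refraction places a limit point
in $\Teich(S)$.

\subsection*{Brief historical sketch}
Brock, Masur and Minsky \cite[Theorem 1.3]{BMM} proved visibility for recurrent rays by
applying Gauss--Bonnet to ruled triangles. Modami \cite[Theorem 6.5]{Mo} extended this to
rays with narrow end invariant and bounded annular coefficients. These results and
\cite{MM} are the closest earlier work, and our angle count is a discrete form of their
Gauss--Bonnet argument. Related arguments show that pseudo-Anosov axes \cite[\S8]{BF} and
thick geodesics \cite[Lemma 3.2]{Ha} are contracting. For the link between contraction and
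visibility in $\CAT(0)$ spaces see \cite[Proposition 3.6]{CS}. Contraction down to
arbitrarily small scales is close to what Choi \cite{Ch} calls squeezing.

Extracting a flat piece from a sequence of nearly parallel geodesics is a standard device
in proper $\CAT(0)$ spaces; see \cite[Chapter III]{Ba}. Wolpert \cite[\S6]{Wo} classified
the flats of $\oT$ using non-refraction and the flat triangle lemma. The fact that a
bounded convex function on a long interval is nearly constant is applied to
length-functions in \cite[Theorem 2.15]{MM}, and we apply it to the distance from a
stratum. None of the results mentioned in this sketch is assumed below.

\subsection{Plan of the paper}
Section \ref{sec:background} lists the facts about $\oT$ and about $\CAT(0)$ spaces that
we quote. Section \ref{sec:bottlenecks} contains the proofs of Theorems \ref{thm:point}
and \ref{thm:bottleneck}, followed by the visibility theorem.

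\section{Background}\label{sec:background}

\subsection{Curves and surfaces}
Throughout, $S$ is a connected oriented surface of finite type whose Teichm\"uller space
has positive dimension. A {\em curve} is an isotopy class of essential, nonperipheral
simple closed curves. A {\em multicurve} is a set of pairwise disjoint curves, possibly
empty. Two multicurves {\em fill} $S$ if every curve crosses at least one of them.

\begin{definition}[{\cite[Definition 2.1]{MM}}]
A multicurve is {\em co-large} if it is the boundary of a connected essential subsurface
$Z\subseteq S$ such that $S\ssm Z$ consists of annuli and three-holed spheres.
\end{definition}

\subsection{Weil-Petersson geometry}
The completion $\oT$ is the disjoint union of the strata $\calS(\sigma)$, one for each
multicurve $\sigma$, with $\calS(\emptyset)=\Teich(S)$. The thick part
$\calS_{\bar\ep}(\sigma)$ consists of the points of $\calS(\sigma)$ at which all curves in
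$S\ssm\sigma$ have length at least $2\bar\ep$. We write $d$ for the WP distance and put
\[
W(\sigma):=\bigcup_{\tau\subseteq\sigma}\calS(\tau).
\]
We use the following standard facts. Wolpert's paper \cite{Wo} is a reference for the
first four.

\begin{enumerate}[(WP1)]
\item The space $\oT$ is complete and $\CAT(0)$. The group $\Mod(S)$ acts on it by
  isometries with compact quotient, and $\phi(\calS(\sigma))=\calS(\phi(\sigma))$ for
  $\phi\in\Mod(S)$.
\item The set $W(\sigma)$ is open, and the closure of $\calS(\sigma)$ is
  $\bigcup_{\tau\supseteq\sigma}\calS(\tau)$. (This is read off from the extended
  Fenchel--Nielsen coordinates, which define the topology.)
\item The stratum $\calS(\sigma)$ is isometric to the product of the Teichm\"uller spaces
  of the components of $S\ssm\sigma$, with their WP metrics \cite{Ma}. A three-holed
  sphere contributes a point. Every other factor is a Riemannian manifold of negative
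  sectional curvature.
\item (Non-refraction; \cite[Theorem 3.6]{DW}, \cite[Theorem 13]{Wo}.) The interior of a
  geodesic segment from $\calS(\sigma)$ to $\calS(\tau)$ lies in $\calS(\sigma\cap\tau)$.
\item (Mumford compactness; \cite{Mu,Be}.) The stabilizer of $\sigma$ in $\Mod(S)$ acts
  cocompactly on $\calS_{\bar\ep}(\sigma)$.
\end{enumerate}

We record three immediate consequences. For the last two, compare \cite[Remark 2.2 and
Lemma 2.3]{MM}.

\begin{lem}\label{lem:strata}
Let $\kappa$ be a multicurve, $\omega$ a co-large multicurve, and $\bar\ep>0$.
\begin{enumerate}
\item The stratum $\calS(\kappa)$ and its closure $C$ are convex. For $x\in\calS(\kappa)$,
  all small enough closed balls of $C$ centered at $x$ are compact subsets of
  $\calS(\kappa)$.
\item If $\kappa\subseteq\omega$, then $\calS(\kappa)$ contains no isometric copy of a
  Euclidean rectangle.
\item There is $b>0$ such that $W(\omega)$ contains every point at distance less than $b$
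  from $\calS_{\bar\ep}(\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Convexity follows from (WP2) and (WP4). The manifold $\calS(\kappa)=C\cap W(\kappa)$
is open in $C$, which gives the claim about balls.

(2) Write $\omega=\partial Z$ as in the definition. Every curve of $\omega$ borders $Z$, so
erasing curves from $\omega$ only enlarges the complementary region containing $Z$. Hence
at most one component of $S\ssm\kappa$ is not a three-holed sphere. By (WP3),
$\calS(\kappa)$ is a point or has negative sectional curvature.

(3) The distance to the complement of $W(\omega)$ is continuous and invariant under the
stabilizer of $\omega$. It is positive on $\calS_{\bar\ep}(\omega)$ by (WP2), so it has a
positive lower bound there by (WP5).
\end{proof}

\subsection{CAT(0) geometry}
Geodesics are parameterized by arclength, $\seg{xy}$ is the segment from $x$ to $y$, and
$\angle_x(y,z)$ is the Alexandrov angle. The following facts hold in any complete
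$\CAT(0)$ space. The numbers refer to \cite{BH}.

\begin{enumerate}[(C1)]
\item (II.1.4, II.2.4, II.2.5.) Segments vary continuously with their endpoints. If $C$ is
  closed and convex, then $\dist(\cdot,C)$ is convex and $1$--Lipschitz. The nearest-point
  projection $\pi_C$ is $1$--Lipschitz and is constant on $\seg{x\pi_C(x)}$. For
  $x\notin C$, this segment makes an angle of at least $\pi/2$ with each segment in $C$
  that starts at $\pi_C(x)$.
\item (I.1.14, II.3.6.) If $x$ is an interior point of $\seg{yy'}$ and $z\ne x$, then
  $\angle_x(y,z)+\angle_x(z,y')\ge\pi$. If $\gamma$ is the geodesic from $x$ to $y$, the
  first variation formula reads
  \[
  \cos\angle_x(y,z)=\lim_{u\to0^+}\frac{d(z,x)-d(z,\gamma(u))}{u}.
  \]
\item (Flat Quadrilateral Theorem, II.2.11.) The four angles of a geodesic quadrilateral
  sum to at most $2\pi$. If equality holds, the convex hull of the vertices is isometric
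  to a convex Euclidean quadrilateral.
\item (II.8.2, II.8.3.) For a ray $r$ and a point $x$, the segments $\seg{xr(s)}$ converge
  as $s\to\infty$ to a ray from $x$ that stays at bounded distance from $r$.
\end{enumerate}

\section{Bottlenecks and visibility}\label{sec:bottlenecks}

The goal of this section is Theorem \ref{thm:point}. The first three lemmas use the
hypothesis on only one of the rays. Fix a co-large multicurve $\omega$ and a ray $r$
strongly asymptotic to $\calS_{\bar\ep}(\omega)$. Let $b$ be the constant from Lemma
\ref{lem:strata}(3), and call
\[
h(x):=\dist(x,r)
\]
the {\em height} of a point $x\in\oT$.

\subsection{The flat rectangle argument}
We first show that a long geodesic cannot keep a nearly constant small height.

\begin{lem}\label{lem:shell}
For each $\delta\in(0,b)$ there is an integer $n\ge1$ such that the shell
\[
\Sigma_n:=\{x\in\oT:\ \delta-1/n\le h(x)\le\delta\}
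\]
contains no geodesic segment of length $n$.
\end{lem}

\begin{proof}
Suppose not. Then for each $n$ the set $\Sigma_{6n}\subseteq\Sigma_n$ contains a segment of
length $6n$. The open ball of radius $n$ about $r(0)$ meets this segment in an interval of
length at most $2n$. So there is a geodesic $g_n:[-n,n]\to\Sigma_n$ that misses the ball.
Its projection to $r$ goes to infinity with $n$, and therefore
\begin{equation}\label{eq:feet}
\sup_{|u|\le n}\ \dist\big(\pi_r(g_n(u)),\calS_{\bar\ep}(\omega)\big)\to0 .
\end{equation}

\medskip
\noindent{\bf Step 1: The geodesics approach a stratum.}
By (WP1), after passing to a subsequence there are $\phi_n\in\Mod(S)$ such that
$\phi_n(g_n(0))$ converges to a point $x$. Let $\calS(\kappa)$ be the stratum containing
$x$, and let $C$ be its closure. By \eqref{eq:feet},
\[
\dist\big(\phi_n^{-1}(x),\calS_{\bar\ep}(\omega)\big)\le\delta+o(1)<b
\]
for large $n$. Hence $\phi_n^{-1}(x)\in W(\omega)$, that is,
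$\kappa\subseteq\phi_n(\omega)$. It follows that $C$ contains $\phi_n(\calS(\omega))$, and
by Lemma \ref{lem:strata}(2) that $\calS(\kappa)$ contains no Euclidean rectangle.

From now on we write $g_n$ for $\phi_n\circ g_n$, and we put $r_n=\phi_n\circ r$ and
$h_n=\dist(\cdot,r_n)$. By \eqref{eq:feet}, the distance from $\pi_{r_n}(g_n(u))$ to $C$
tends to $0$ uniformly in $u$. So for large $n$ the convex function
$f_n(u):=\dist(g_n(u),C)$ is at most $b$ on $[-n,n]$. Also $f_n(0)\to0$, since
$g_n(0)\to x$. By convexity, for each fixed $u$,
\[
f_n(u)\le f_n(0)+b|u|/n\to0 .
\]
Applying convexity of $\dist(\cdot,C)$ once more, we conclude:
\begin{itemize}
\item[($*$)] for each fixed $u$, the segment from $g_n(u)$ to $\pi_{r_n}(g_n(u))$ lies
  within $o(1)$ of $C$.
\end{itemize}

\medskip
\noindent{\bf Step 2: A rectangle appears in the limit.}
Using Lemma \ref{lem:strata}(1), choose $\eta\in(0,\delta)$ so that the closed ball of
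radius $3\eta$ about $x$ in $C$ is a compact subset of $\calS(\kappa)$. For large $n$ let
$y_n^\pm=g_n(\pm\eta)$, and let $z_n^\pm$ be the point at distance $\eta$ from $y_n^\pm$ on
the segment from $y_n^\pm$ to $\pi_{r_n}(y_n^\pm)$. These four points are within
$2\eta+o(1)$ of $x$, and by ($*$) they are within $o(1)$ of $C$. Their projections to $C$
therefore lie in the compact ball. Along a subsequence the four points converge to points
$y^\pm,z^\pm\in\calS(\kappa)$, with
\[
d(y^-,y^+)=2\eta,\qquad d(y^-,z^-)=d(y^+,z^+)=\eta .
\]

We have $h_n\ge\delta-1/n$ on $\seg{y_n^-y_n^+}$. We also have
$h_n(z_n^\pm)\le\delta-\eta$, so that $h_n\le\delta-\eta$ on $\seg{z_n^-z_n^+}$ by
convexity. Since $h_n$ is $1$--Lipschitz, in the limit we obtain
\[
\dist\big(\seg{y^-y^+},\,\seg{z^-z^+}\big)\ge\eta .
\]
In particular $z^-\ne z^+$, because otherwise this point would be the midpoint of
$\seg{y^-y^+}$. The sides $\seg{y^-z^-}$ and $\seg{y^+z^+}$ both realize the distance
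between the other two sides. By (C1), all four angles of the quadrilateral $y^-y^+z^+z^-$
are at least $\pi/2$. By (C3) they all equal $\pi/2$, and the convex hull of the vertices
is a Euclidean rectangle. It lies in the convex set $\calS(\kappa)$, which contradicts
Step 1.
\end{proof}

\subsection{Counting angles}
Lemma \ref{lem:shell} says that a long chord between two points of height $\delta$ must
dip toward $r$. Each dip costs a definite angle, and only boundedly many can fit under one
geodesic.

\begin{lem}\label{lem:projection}
For each $\delta>0$ there is $D=D(\delta)$ such that, if $h>\delta$ on a geodesic segment
$g$, then $\pi_r(g)$ has length less than $D$.
\end{lem}

\begin{proof}
We may assume that $\delta<b$. Let $n$ be given by Lemma \ref{lem:shell}, and put $k=2n^2$
and $D=kn$. Suppose that $\pi_r(g)$ has length at least $D$. By continuity there are
points $z_0,\dots,z_k$, in this order along $g$, whose projections to $r$ are spaced $n$
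apart. Let $x_i$ be the point of height $\delta$ on $\seg{z_i\pi_r(z_i)}$; see Figure
\ref{fig:angles}. Since $\pi_r(x_i)=\pi_r(z_i)$ and $\pi_r$ is $1$--Lipschitz, we have
$d(x_i,x_{i+1})\ge n$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[->] (-0.7,0)--(9.7,0) node[right]{$r$};
\draw[dashed] (-0.7,1)--(9.7,1) node[right]{$h=\delta$};
\draw (-0.7,2.3)--(9.7,2.3) node[right]{$g$};
\foreach \j in {0,1,2,3}{
  \draw[thick] (3*\j,1)--(3*\j,2.3);
  \draw[dotted] (3*\j,0)--(3*\j,1);
  \fill (3*\j,1) circle (1.6pt) node[above left]{$x_{\j}$};
  \fill (3*\j,2.3) circle (1.6pt) node[above]{$z_{\j}$};
}
\foreach \j in {0,1,2}{
  \draw[thick] (3*\j,1) to[bend right=35] (3*\j+3,1);
}
\end{tikzpicture}
\caption{The chords dip toward $r$, so the angles at the points $x_i$ are obtuse by a
definite amount.}
\label{fig:angles}
\end{figure}

Let $\gamma$ be the geodesic from $x_i$ to $x_j$, where $j=i\pm1$. The convex function
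$h\circ\gamma$ equals $\delta$ at both ends, so it is at most $\delta$ throughout. By Lemma
\ref{lem:shell} it falls below $\delta-1/n$ at some time in $(0,n]$. Convexity then gives
$h(\gamma(u))\le\delta-u/n^2$ for small $u\ge0$, and so
\[
d(z_i,\gamma(u))\ \ge\ h(z_i)-h(\gamma(u))\ \ge\ d(z_i,x_i)+u/n^2 .
\]
By the first variation formula $\cos\angle_{x_i}(x_j,z_i)\le-1/n^2$, and hence
\begin{equation}\label{eq:obtuse}
\angle_{x_i}(x_j,z_i)\ge\frac\pi2+\frac1{n^2}.
\end{equation}

Now add up the angles of the $k$ quadrilaterals $z_ix_ix_{i+1}z_{i+1}$. There are $2k$
angles of the form \eqref{eq:obtuse}. By (C2), the two angles at each of
$z_1,\dots,z_{k-1}$ sum to at least $\pi$. The total is therefore at least
\[
2k\Big(\frac\pi2+\frac1{n^2}\Big)+(k-1)\pi\ =\ 2\pi k+4-\pi\ >\ 2\pi k .
\]
This contradicts (C3).
\end{proof}

\begin{lem}\label{lem:close}
Let $r'$ be any ray with $\dist(r,r')>0$. For each $\delta>0$ there is $T$ such that
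\[
\dist\big(r(t),\seg{q\,r(s)}\big)\le\delta
\qquad\text{whenever } q\in r' \text{ and } T\le t\le s .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:projection}, applied to the subsegments of $r'$, there is $B$ with
$\pi_r(r')\subseteq r([0,B])$. Put $T=B+D(\delta)$. Travel from $q$ toward $r(s)$, and let
$z$ be the first point with $h(z)\le\delta$. By Lemma \ref{lem:projection} and continuity
of $\pi_r$, we have $\pi_r(z)=r(t_0)$ with $t_0\le T$. The convex function
$t\mapsto\dist(r(t),\seg{q\,r(s)})$ is at most $\delta$ at $t_0$ and vanishes at $s$. So it
is at most $\delta$ on $[T,s]$.
\end{proof}

\subsection{Completing the proofs of Theorems \ref{thm:point} and \ref{thm:bottleneck}}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Choose $b$ so that Lemma \ref{lem:strata}(3) holds for both $\omega$ and $\omega'$. One of
the two multicurves, say $\omega$, contains a curve that the other does not. Then
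$\calS(\omega)$ misses $W(\omega')$, and so
\begin{equation}\label{eq:apart}
\dist\big(\calS_{\bar\ep}(\omega),\calS_{\bar\ep}(\omega')\big)\ge b .
\end{equation}
After discarding initial segments, we may assume that $r$ and $r'$ stay within $b/3$ of
$\calS_{\bar\ep}(\omega)$ and $\calS_{\bar\ep}(\omega')$ respectively. Then
$\dist(r,r')\ge b/3$, so Lemma \ref{lem:close} applies to the two rays in either order.

Put $\delta_k=2^{-k}b/4$ for $k\ge1$. Lemma \ref{lem:close} provides $T_1<T_2<\cdots$ such
that both endpoints of $c_k:=\seg{r(T_k)r'(T_k)}$ are within $\delta_k$ of
$\seg{r(s)r'(s')}$ whenever $s,s'\ge T_k$. By convexity,
\begin{equation}\label{eq:cauchy}
\dist\big(y,\seg{r(s)r'(s')}\big)\le\delta_k
\qquad\text{for all } y\in c_k \text{ and } s,s'\ge T_k .
\end{equation}
In particular each point of $c_k$ is within $\delta_k$ of $c_{k+1}$.

Start from $x_1=r(T_1)$, and choose successively $x_{k+1}\in c_{k+1}$ within $\delta_k$ of
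$x_k$. By completeness these points converge to a point $x$, and $d(x,x_k)\le2\delta_k$.
By \eqref{eq:cauchy},
\begin{equation}\label{eq:limit}
\dist\big(x,\seg{r(s)r'(s')}\big)\le3\delta_k
\qquad\text{for all } k \text{ and all } s,s'\ge T_k .
\end{equation}
Moreover $\dist(x,\calS_{\bar\ep}(\omega))\le b/4+b/3<b$, so $x\in W(\omega)$. Starting
from $r'(T_1)$ instead, we obtain a point $x'\in W(\omega')$ that also satisfies
\eqref{eq:limit}.

Let $m$ be the midpoint of $\seg{xx'}$. By convexity, $m$ satisfies \eqref{eq:limit} as
well. Since $\omega\cap\omega'=\emptyset$, non-refraction gives $m\in\Teich(S)$. (If
$x=x'$, use $W(\omega)\cap W(\omega')=\Teich(S)$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bottleneck}]
A curve common to $\omega$ and $\omega'$ would cross neither of them. So filling
multicurves have no common curve, and they are not both empty. Let $m\in\Teich(S)$ be given
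by Theorem \ref{thm:point}. By Lemma \ref{lem:strata}(1) with $\kappa=\emptyset$, a small
closed ball $K_0$ about $m$ is a compact subset of $\Teich(S)$. There is $T$ such that
$\seg{r(s)r'(s')}$ meets $K_0$ whenever $s,s'\ge T$. Every other segment from $r$ to $r'$
has an endpoint in $r([0,T])\cup r'([0,T])$. Thus
\[
K=K_0\cup r([0,T])\cup r'([0,T])
\]
is a bottleneck.
\end{proof}

\subsection{Visibility}
For filling multicurves, the next statement is \cite[Theorem 4.5]{MM}.

\begin{thm}\label{thm:visibility}
Under the hypotheses of Theorem \ref{thm:point}, there is a bi-infinite geodesic in
$\Teich(S)$ whose forward half is strongly asymptotic to $r$ and whose backward half is
strongly asymptotic to $r'$.
\end{thm}

\begin{proof}
By (C4), the segments $\seg{m\,r(s)}$ and $\seg{m\,r'(s)}$ converge to rays $\rho$ and
$\rho'$ at bounded distance from $r$ and $r'$. Let $m_s$ be the point of
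$\seg{r(s)r'(s)}$ nearest to $m$. Since $m_s\to m$, triangle comparison shows that
$\seg{m_s\,r(s)}$ and $\seg{m_s\,r'(s)}$ have the same limits $\rho$ and $\rho'$. Hence
$\rho'\cup\rho$ is a limit of geodesics, and so is a geodesic. By non-refraction it lies in
a single stratum, which is $\Teich(S)$ because it contains $m$.

The function $h\circ\rho$ is convex and bounded, hence nonincreasing. Since $\pi_r(\rho)$
is unbounded, Lemma \ref{lem:projection} shows that its infimum is $0$. Thus $\rho$ is
strongly asymptotic to $r$. The same argument applies to $\rho'$ and $r'$.
\end{proof}

\begin{remark}
The bottleneck $K$ above lies in $\Teich(S)$ whenever $r$ and $r'$ do. One can also find a
bottleneck inside $\Teich(S)$ when the rays are contained in $\calS_{\bar\ep}(\omega)$ and
$\calS_{\bar\ep}(\omega')$. In that case $\dist(r,r')\ge b$ by \eqref{eq:apart}. For
$s\in[0,T]$ and $s'\in[0,\infty]$, let $y(s,s')$ be the point at distance $b/2$ from
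$r(s)$ on $\seg{r(s)r'(s')}$, where for $s'=\infty$ we use the limiting ray from (C4).

The map $y$ is continuous in $s'$, and $1$--Lipschitz in $s$ by triangle comparison, so its
image is compact. The limiting rays are strongly asymptotic to $r'$ by the argument just
given, so they eventually lie in $W(\omega')$. Non-refraction now puts the image of $y$ in
$\Teich(S)$. This image can replace $r([0,T])$ in $K$, and $r'([0,T])$ is replaced in the
same way.
\end{remark}

\end{document}
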